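\documentclass[12pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[center]{titlesec}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}

\title{The Michael--Simon Inequality Without Lower Order Terms In Manifolds With Asymptotically Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every manifold with asymptotically nonnegative sectional curvature, the Michael--Simon inequality controls the part of a submanifold outside a fixed compact set. There is no lower order term and no smallness assumption on the negative curvature. The constant is asymptotically sharp in codimension at most two. For hypersurfaces, the inequality holds on the whole manifold if and only if every end has Euclidean volume growth and there is no closed minimal hypersurface. In any codimension it holds if the ends have Euclidean volume growth and there is no compact stationary varifold. The global results extend to intermediate Ricci curvature.
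\end{abstract}

\section{Introduction}

Let $\Sigma$ be a compact immersed submanifold of dimension $n\geq2$, possibly with boundary, in a complete connected noncompact manifold $M$ of dimension $N=n+p$, $p\geq1$. Let $H$ be its mean curvature vector, the trace of the second fundamental form. For a smooth function $f\geq0$ on $\Sigma$ and a set $A\subset M$, put
$$
\F(f)=\int_{\partial\Sigma}f+\int_\Sigma\sqrt{|D^\Sigma f|^2+f^2|H|^2},
\qquad
\|f\|_A=\Big(\int_{\Sigma\cap A}f^{\frac n{n-1}}\Big)^{\frac{n-1}n},
$$
and $\|f\|=\|f\|_M$. The inequality of Allard \cite{Al} and Michael--Simon \cite{MS} states that
\begin{equation}\label{MS}
\|f\|\leq C\,\F(f)\quad\text{for all }\Sigma\text{ and }f
\end{equation}
when $M=\mathbb R^N$. With $f=1$, it contains the isoperimetric inequality for minimal submanifolds.

Hoffman and Spruck \cite{HS} extended \eqref{MS} under an upper curvature bound and a condition on the injectivity radius. Brendle \cite{Br1,Br2}, developing the ABP method of \cite{Ca}, proved that
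\begin{equation}\label{Br}
\F(f)\geq n(\kappa\theta)^{\frac1n}\|f\|,\qquad
\kappa=\begin{cases}|B^n|,&p\leq2,\\[1mm]
\dfrac{N|B^N|}{p|B^p|},&p\geq2,\end{cases}
\end{equation}
if $M$ has nonnegative sectional curvature and asymptotic volume ratio $\theta$. Here $B^k$ is the unit ball of $\mathbb R^k$, and the constant is sharp for $p\leq2$. Kwong, Lee and Ricci \cite{KLR} weakened the hypothesis to nonnegative $(n-1)$-Ricci curvature, and Deng \cite{De} proved an $L^2$ version for hypersurfaces under nonnegative Ricci curvature. See \cite{IRV} for slower volume growth, and \cite{HX,LWZ} for sharp Euclidean constants in higher codimension.

This paper concerns manifolds which may have a large amount of negative curvature. Fix $o\in M$, and write $r=d(o,\cdot)$ and $B_\rho=B(o,\rho)$. Let $\lambda:[0,\infty)\to[0,\infty)$ be continuous and nonincreasing, with
\begin{equation}\label{b0}
b_0=\int_0^\infty s\lambda(s)\,ds<\infty .
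\end{equation}
Following Abresch \cite{Ab}, $M$ has \emph{asymptotically nonnegative sectional curvature} if $\mathrm{Sec}\geq-\lambda(r)$ for some such $\lambda$. More generally, $M$ has \emph{asymptotically nonnegative $k$-Ricci curvature} if
$$
\sum_{i=1}^k\mathrm{Sec}(v,e_i)\geq-k\lambda(r)
$$
for all orthonormal vectors $v,e_1,\dots,e_k$. By averaging, this condition becomes weaker as $k$ increases.

Dong, Lin and Lu \cite{DLL} extended \eqref{Br} to asymptotically nonnegative sectional curvature. Their inequality has the extra term $2nb_1\int_\Sigma f$, where $b_1=\int_0^\infty\lambda$, and its constant decays exponentially in $\max_\Sigma r$. Unless $\lambda\equiv0$, it therefore gives no isoperimetric information for large submanifolds. Impera, Pigola, Rimoldi and Veronelli \cite{IPRV} proved the isoperimetric inequality for domains in this class without a smallness condition. They also obtained a Michael--Simon inequality when the curvature is nonnegative outside a compact set.

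In general \eqref{MS} is false in this class. Indeed, one can change the metric of $\mathbb R^N$ on a compact set so that it contains a round hemisphere, and hence closed minimal submanifolds. Our first theorem shows that on ends of Euclidean volume growth such failures are confined to a compact set. Under asymptotically nonnegative sectional curvature, $M$ has finitely many ends $E$, and each has a volume ratio
\begin{equation}\label{avr}
\theta_E=\lim_{\rho\to\infty}\frac{|E\cap B_\rho|}{|B^N|\rho^N}.
\end{equation}

\begin{thm}\label{thm1}
Let $M^{n+p}$ have asymptotically nonnegative sectional curvature. For every $\varepsilon\in(0,1)$ there is a compact set $K\subset M$ such that
$$
\F(f)\geq(1-\varepsilon)\sum_E n(\kappa\theta_E)^{\frac1n}\,\|f\|_{E\setminus K}
$$
for every compact $n$-dimensional submanifold $\Sigma$ of $M$ and every smooth $f\geq0$ on $\Sigma$. The sum is over the ends of $M$.
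\end{thm}

The set $K$ does not depend on $\Sigma$, and $\Sigma$ may enter $K$. For $p\leq2$ the constant is optimal in this class. To see this, take $M=M_0^n\times\mathbb R^p$, where $M_0$ is a nonnegatively curved smoothing of a round cone, and let $\Sigma$ be a large ball in $M_0\times\{0\}$.

We say that $M$ is \emph{noncollapsed at infinity} if
\begin{equation}\label{nc}
\liminf_{x\to\infty}\ r(x)^{-N}\,|B(x,r(x)/8)|>0 .
\end{equation}
Under asymptotically nonnegative sectional curvature, this is equivalent to $\theta_E>0$ for every end (Lemma \ref{cone}).

\begin{thm}\label{thm2}
Let $M^{n+p}$ have asymptotically nonnegative $(n-1)$-Ricci curvature and be noncollapsed at infinity. Then there are a compact set $K$ and a constant $C$ such that
\begin{equation}\label{HMS}
\|f\|_{M\setminus K}+\int_{\Sigma\setminus K}\frac f{1+r}\leq C\,\F(f)
\end{equation}
for all $\Sigma$ and $f$. If $M$ carries no nonzero stationary $n$-varifold with compact support, then one can take $K=\varnothing$. In particular, \eqref{MS} then holds.
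\end{thm}

For hypersurfaces we obtain a characterization. By a \emph{closed minimal hypersurface} of $M^{n+1}$ we mean a nonzero stationary integral $n$-varifold whose support is compact, and is a smooth embedded hypersurface outside a closed set of Hausdorff dimension at most $n-7$. That set is empty if $n\leq6$.

\begin{thm}\label{thm3}
Let $M^{n+1}$ have asymptotically nonnegative $(n-1)$-Ricci curvature. The following are equivalent.
\begin{enumerate}[(a)]
\item Inequality \eqref{MS} holds for the hypersurfaces of $M$, with some constant $C$.
\item $M$ is noncollapsed at infinity and contains no closed minimal hypersurface.
\end{enumerate}
\end{thm}

For compact mean convex manifolds, the role of closed minimal hypersurfaces and stationary varifolds was discovered by White \cite{Wh2}, and we use his results on the compact part of $M$. Combining Theorems \ref{thm1} and \ref{thm2} gives an isoperimetric inequality which is asymptotically sharp for large volumes.

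\begin{cor}\label{cor}
Let $M^{n+p}$, $p\leq2$, have asymptotically nonnegative sectional curvature and $\theta=\min_E\theta_E>0$. Suppose that $M$ carries no nonzero stationary $n$-varifold with compact support. Then there is $c>0$ such that $|\partial\Sigma|\geq c|\Sigma|^{\frac{n-1}n}$ for every compact minimal submanifold $\Sigma^n$. Moreover, for every $\varepsilon>0$ there is $V$ such that
$$
|\partial\Sigma|\geq(1-\varepsilon)\,n|B^n|^{\frac1n}\theta^{\frac1n}|\Sigma|^{\frac{n-1}n}
\quad\text{whenever }|\Sigma|\geq V .
$$
\end{cor}

\begin{rmk}
For $p\geq3$ the constant in Theorem \ref{thm1} is Brendle's, and we do not claim that it is optimal. For $p\geq2$ we do not prove that the hypotheses of Theorem \ref{thm2} are necessary for \eqref{MS}.
\end{rmk}

The main new ingredient is the Hardy inequality for submanifolds contained in \eqref{HMS}. The usual proof of such an inequality needs a lower bound for the Hessian of $r$, which a lower curvature bound does not provide. In Section 2 we replace $r$ by a quadratic mean of the approximate Busemann functions $r(q)-d(\cdot,q)$. Euclidean volume growth forces their gradients to spread out, and this makes the mean strictly convex on $n$-planes in the trace sense. The construction builds on the convexity of Busemann functions \cite{CG} and on Perelman's idea of averaging functions of distances to gain strict concavity \cite{Pe}. In Section 3 we apply Brendle's method on large annuli, show that few transport rays pass near $o$, and sum over the annuli using the Hardy inequality. Theorem \ref{thm3} is proved in Section 4.

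\section{The case of a noncollapsed end}

In this section $M$ has asymptotically nonnegative $(n-1)$-Ricci curvature. In particular, $\mathrm{Ric}\geq-(N-1)\lambda(r)$. Let $E$ be an unbounded union of components of $M\setminus\overline{B}_{r_0}$, and assume that
\begin{equation}\label{ncE}
|B(x,r(x)/8)|\geq v_0\,r(x)^N\quad\text{for all }x\in E\text{ with }r(x)\text{ large},
\end{equation}
where $v_0>0$. The positive constants in this section depend only on $M$, $o$, $\lambda$ and $E$. We write $\nabla$ for the connection of $M$, and $\tr_S$ for the trace over an $n$-plane $S$. Set
$$
\beta_q(x)=r(q)-d(x,q),\qquad Q_R=E\cap\{R<r<2R\}.
$$
Note that $\beta_q\leq r$.

\begin{lem}\label{forward}
There is $c_1>0$ such that, if $x\in E$, $r(x)$ is sufficiently large and $R\geq2r(x)$, then
$$
|\{q\in Q_R:\beta_q(x)\geq r(x)/2\}|\geq c_1R^N .
$$
\end{lem}

\begin{proof}
Write the volume element in polar coordinates at $o$ as $t^{N-1}j(t,v)\,dt\,dv$, with $j=0$ from the cut point on. Let $h''=\lambda h$, $h(0)=0$, $h'(0)=1$. Then $h(t)/t$ is nondecreasing and at most $e^{b_0}$. By Bishop's comparison theorem, $t^{N-1}j(t,v)/h(t)^{N-1}$ is nonincreasing in $t$ and at most $1$. Hence $j$ is bounded and $j(t,\cdot)$ converges pointwise to a function $j_\infty$. By dominated convergence,
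$$
e(s):=\sup_{t\geq s/2}\int|j(t,v)-j_\infty(v)|\,dv\longrightarrow0\quad\text{as }s\to\infty .
$$

Put $s=r(x)$. For large $s$, the ball $B(x,s/4)$ lies in $E$. Let $U$ be the set of unit vectors at $o$ whose geodesic meets this ball before its cut point. By \eqref{ncE},
$$
v_0s^N\leq\int_{3s/4}^{5s/4}\int_Ut^{N-1}j\,dv\,dt\leq2^Ns^N\Big(\int_Uj_\infty+e(s)\Big).
$$
So, for large $s$ and all $t\geq R$,
$$
\int_Uj(t,v)\,dv\geq2^{-N}v_0-2e(s)\geq2^{-N-1}v_0=:c_1 .
$$
The points $q=\exp_o(tv)$ with $v\in U$ and $R<t<2R$, taken before the cut point, therefore fill a subset of $Q_R$ of volume at least $c_1R^N$. The segment from $o$ to such a point $q$ contains some $z\in B(x,s/4)$. Thus
$$
d(x,q)\leq s/4+r(q)-r(z)\leq r(q)-s/2 .\qedhere
$$
\end{proof}

We shall use a standard trace comparison. Let $\gamma:[0,d]\to M$ be a unit speed minimizing geodesic from $x$ to a point $q$ outside the cut locus of $x$, and let $d_q=d(\cdot,q)$. An $n$-plane $S\subset T_xM$ has an orthonormal basis with $e_1,\dots,e_{n-1}\perp\gamma'(0)$. Transport it in parallel along $\gamma$. The sum $\sum_i\mathrm{Rm}(e_i,\gamma',e_i,\gamma')$ is a convex combination of an $(n-1)$-Ricci curvature and an $n$-Ricci curvature, so it is at least $-n\lambda(r)$. The index lemma, applied to the parts of the fields $(1-t/d)e_i$ normal to $\gamma$, gives
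\begin{equation}\label{trace}
\tr_S\nabla^2d_q\leq\frac nd+n\int_0^d\lambda(r(\gamma))\,dt,
\qquad
\tr_S\nabla^2\frac{d_q^2}2\leq n+nd\int_0^d\lambda(r(\gamma))\,dt .
\end{equation}
Put $\eta(s)=3\int_{s/3}^\infty\lambda$. By \eqref{b0} and the monotonicity of $\lambda$,
\begin{equation}\label{decay}
s\eta(s)\to0\quad\text{and}\quad s^2\lambda(s)\to0\qquad\text{as }s\to\infty .
\end{equation}

\begin{lem}\label{spread}
There is $c_2>0$ with the following property. Let $x$ and $R$ be as in Lemma \ref{forward}, and let $P$ be the set of $q\in Q_R$ outside the cut locus of $x$ with $\beta_q(x)>0$. Then, at $x$,
\begin{equation}\label{hessb}
\tr_S\nabla^2\beta_q\geq-n\big(2/R+\eta(r(x))\big)
\end{equation}
for all $q\in P$ and all $n$-planes $S$, and
\begin{equation}\label{cov}
G(e,e):=R^{-N}\int_P\langle\nabla\beta_q,e\rangle^2\,dq\geq c_2
\end{equation}
for all unit vectors $e$.
\end{lem}

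\begin{proof}
Let $q\in P$, and let $\gamma$ be the unit speed minimizing geodesic from $x$ to $q$. We have $r(\gamma(t))\geq r(q)-d(\gamma(t),q)=\beta_q(x)+t>t$, and also $r(\gamma(t))\geq r(x)-t$. Hence
\begin{equation}\label{away}
r(\gamma(t))\geq\tfrac13(r(x)+t).
\end{equation}
Since $R/2\leq d(x,q)\leq2R$, inequality \eqref{hessb} follows from \eqref{trace}.

By \eqref{away}, $\mathrm{Ric}\geq-(N-1)\lambda(t/3)$ at $\gamma(t)$, and $\int_0^\infty t\lambda(t/3)\,dt=9b_0$. So the Jacobian of $\exp_x$ along $\gamma$ is at most $e^{9(N-1)b_0}$. Also $\nabla\beta_q(x)=\gamma'(0)$. Integrating in polar coordinates at $x$, we get
$$
|\{q\in P:|\langle\nabla\beta_q,e\rangle|\leq\delta\}|\leq C\delta R^N .
$$
Choose $\delta=c_1/(2C)$. Since $|P|\geq c_1R^N$ by Lemma \ref{forward}, we obtain \eqref{cov} with $c_2=c_1\delta^2/2$.
\end{proof}

\begin{lem}\label{convex}
There are $r_1>r_0$ and $0<c<C$ such that, for every $T>r_1$, there is a smooth function $\varphi$ on $E\cap\{r_1<r<T\}$ satisfying
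\begin{equation}\label{phi}
cr\leq\varphi\leq Cr,\qquad|\nabla\varphi|\leq C,\qquad\tr_S\nabla^2\varphi\geq\frac cr
\end{equation}
for all $n$-planes $S$.
\end{lem}

\begin{proof}
Let $r_1>2r_0$ be so large that Lemmas \ref{forward} and \ref{spread} apply when $r(x)>r_1/2$. Take $R\geq4T$. On $W=E\cap\{r_1/2<r<2T\}$ define
$$
\psi(x)=R^{-N}\int_{Q_R}\max\{\beta_q(x),0\}^2\,dq,\qquad\varphi=\sqrt\psi .
$$
By Bishop's theorem, $R^{-N}|Q_R|\leq m^2$ for a constant $m$. Together with Lemma \ref{forward}, this gives
$$
\tfrac12\sqrt{c_1}\,r\leq\varphi\leq mr .
$$

The functions $\beta_q$, $q\in Q_R$, are $1$-Lipschitz and locally semiconvex on $W$, uniformly in $q$. Hence the integrands above are locally uniformly semiconvex, and $\psi$ and $\varphi$ are locally semiconvex. For each fixed $x$, the function $\beta_q$ is smooth near $x$ for almost every $q$. By dominated convergence, $\psi$ is differentiable everywhere. Being semiconvex, it is of class $C^1$. Moreover,
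$$
\varphi\,d\varphi=R^{-N}\int_P\beta_q\,d\beta_q\,dq .
$$
The Cauchy--Schwarz inequality yields
\begin{equation}\label{CS}
d\varphi\otimes d\varphi\leq G\leq m^2g,\qquad R^{-N}\int_P\beta_q\,dq\leq m\varphi .
\end{equation}

By Alexandrov's theorem, $\psi$ is twice differentiable at almost every $x$. At such a point, apply Fatou's lemma to symmetric second difference quotients along geodesics through $x$. This is allowed by the uniform semiconvexity. The points $q$ with $\beta_q(x)\leq0$ give nonnegative quotients. Therefore
$$
\tfrac12\nabla^2\psi\geq G+R^{-N}\int_P\beta_q\nabla^2\beta_q\,dq .
$$
Since $\varphi\nabla^2\varphi=\frac12\nabla^2\psi-d\varphi\otimes d\varphi$, it follows from \eqref{hessb} and \eqref{CS} that
$$
\tr_S\nabla^2\varphi\geq\frac{\tr_S(G-d\varphi\otimes d\varphi)}\varphi-nm\Big(\frac2R+\eta(r)\Big).
$$
The form $G-d\varphi\otimes d\varphi$ is nonnegative. As $n\geq2$, the plane $S$ contains a unit vector $e$ with $d\varphi(e)=0$. Thus the numerator is at least $G(e,e)\geq c_2$. Increase $r_1$ using \eqref{decay}, and then take $R/T$ large. We obtain
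$$
\tr_S\nabla^2\varphi\geq\frac{c_2}{2mr}\quad\text{for all }S,\text{ almost everywhere in }W .
$$

It remains to smooth $\varphi$ on the compact set $E\cap\{r_1\leq r\leq T\}$. By semiconvexity, the absolutely continuous part of its distributional Hessian is locally bounded below, and the singular part is nonnegative. Mollification in a chart therefore preserves the last inequality up to an error tending uniformly to zero. Glue the mollified functions by a fixed partition of unity. The gluing errors also tend to zero, because the mollifications converge to $\varphi$ in $C^1$. This proves \eqref{phi} with constants independent of $T$.
\end{proof}

\begin{lem}[Hardy inequality]\label{hardy}
There are constants $r_E$ and $C_E$ such that, for every compact submanifold $\Sigma^n$ of $M$ and every smooth $f\geq0$,
$$
\int_{\Sigma\cap E\setminus B_{r_E}}\frac fr\leq C_E\,\F(f).
$$
\end{lem}

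\begin{proof}
Choose $T>2r_1$ with $\Sigma\subset B_T$, and take $\varphi$ from Lemma \ref{convex}. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,2Cr_1]$ and $\chi=1$ on $[3Cr_1,\infty)$. The field $X=\chi(\varphi)\nabla\varphi$ vanishes where $r\leq2r_1$, so it extends by zero to a smooth field on $B_T$. It satisfies $|X|\leq C$, and on its original domain
$$
\mathrm{div}_\Sigma X=\chi(\varphi)\tr_{T\Sigma}\nabla^2\varphi+\chi'(\varphi)|D^\Sigma\varphi|^2\geq\frac{c\,\chi(\varphi)}r .
$$
Hence $\mathrm{div}_\Sigma X\geq0$ on $\Sigma$, and $\mathrm{div}_\Sigma X\geq c/r$ in $E\setminus B_{r_E}$, where $r_E=3Cr_1/c$. Finally,
$$
\int_\Sigma f\,\mathrm{div}_\Sigma X=\int_{\partial\Sigma}f\langle X,\nu\rangle-\int_\Sigma\langle D^\Sigma f+fH,X\rangle\leq C\,\F(f),
$$
where $\nu$ is the outward unit conormal.
\end{proof}

\section{The case of submanifolds}

We keep the curvature assumption of Section 2, and begin with a finite time version of the argument in \cite{Br2}. Let $\Sigma$ be connected, let $f>0$, and fix $t>0$. After multiplying $f$ by a constant, we may assume that
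\begin{equation}\label{scale}
\F(f)+\frac{2n}t\int_\Sigma f=n\int_\Sigma f^{\frac n{n-1}} .
\end{equation}
This is the solvability condition for the Neumann problem
\begin{equation}\label{neumann}
\left\{\begin{aligned}
&\mathrm{div}_\Sigma(fD^\Sigma u)=nf^{\frac n{n-1}}-\frac{2n}tf-\sqrt{|D^\Sigma f|^2+f^2|H|^2}&&\text{in }\Sigma,\\
&\langle D^\Sigma u,\nu\rangle=1&&\text{on }\partial\Sigma,
\end{aligned}\right.
\end{equation}
which thus has a solution $u\in C^2(\Sigma)$. For $y\in T_x^\perp\Sigma$ put
$$
\xi=D^\Sigma u(x)+y,\qquad\Phi_s(x,y)=\exp_x(s\xi).
$$
Call $(x,y)$ a \emph{contact pair} if $x\notin\partial\Sigma$, $|\xi|<1$, the geodesic $s\mapsto\Phi_s(x,y)$ is minimizing on $[0,t]$, and $x$ minimizes $u+d_q^2/(2t)$ on $\Sigma$ for $q=\Phi_t(x,y)$. Let $A_\rho$ be the Borel set of contact pairs whose geodesic avoids $B_\rho$.

\begin{lem}\label{abp}
\begin{enumerate}[(i)]
\item If $d_q<t$ on $\Sigma$, then $q=\Phi_t(x,y)$ for some contact pair $(x,y)$.
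\item Put $k=\lambda(\rho)^{1/2}$ and suppose that $kt\leq1$. Then, on $A_\rho$,
$$
|\det D\Phi_t|\leq\sigma t^Nf^{\frac n{n-1}},\qquad
\sigma=\Big(\frac{\sinh kt}{kt}\Big)^{N-1},
$$
where $\sigma=1$ if $k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x$ minimize $u+d_q^2/(2t)$ on $\Sigma$. The second term has local Lipschitz constant less than $1$, so the boundary condition excludes $x\in\partial\Sigma$. Let $s\mapsto\exp_x(s\xi)$, $0\leq s\leq t$, be a minimizing geodesic to $q$. Then $|\xi|<1$. By the first variation of energy, the tangential part of $\xi$ is $D^\Sigma u(x)$.

(ii) We factor the Jacobian as in \cite{CMS}. Let $(x,y)\in A_\rho$ and $0<s<t$. Put $q=\Phi_t(x,y)$ and $q_s=\Phi_s(x,y)$. Then $q_s$ is outside the cut locus of $x$, so $F=d_{q_s}^2/(2s)$ is smooth near $x$, with $\nabla F(x)=-\xi$. For all $z\in M$,
$$
\frac{d(z,q)^2}t\leq\frac{d(z,q_s)^2}s+\frac{d(q_s,q)^2}{t-s},
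$$
with equality at $z=x$. Hence $x$ also minimizes $u+F$ on $\Sigma$. With $B$ denoting the second fundamental form, it follows that
$$
\mathcal A:=(D^\Sigma)^2u-\langle B,y\rangle+\nabla^2F|_{T_x\Sigma}\geq0 .
$$
Since $|\xi|<1$, equation \eqref{neumann} and the Cauchy--Schwarz inequality give $\Delta_\Sigma u-\langle H,y\rangle\leq nf^{\frac1{n-1}}-2n/t$. By \eqref{trace}, $\tr_{T_x\Sigma}\nabla^2F\leq n(1+k^2t^2)/s\leq2n/s$. Therefore
\begin{equation}\label{detA}
0\leq\det\mathcal A\leq\Big(f^{\frac1{n-1}}+\frac2s-\frac2t\Big)^n .
\end{equation}

For $(x',y')$ near $(x,y)$ we have $s^{-1}\exp_{x'}^{-1}\Phi_s(x',y')=D^\Sigma u(x')+y'$. Differentiate this along a curve with base velocity $\dot x$ and normal covariant derivative $\dot y$. The result is
$$
s^{-1}(d\exp_x)_{s\xi}^{-1}\,D\Phi_s(\dot x,\dot y)
=\mathcal A\dot x+\big[(\nabla_{\dot x}\nabla F)^\perp+B(\dot x,D^\Sigma u)+\dot y\big].
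$$
The bracket is normal to $\Sigma$, so the right side is block triangular. Thus
$$
|\det D\Phi_s|=s^N\,|\det(d\exp_x)_{s\xi}|\,\det\mathcal A .
$$
The middle factor is at most $\sigma$ by Bishop's theorem. Now use \eqref{detA} and let $s\to t$.
\end{proof}

\begin{rmk}\label{reduce}
Suppose that an inequality $a\|f\|\leq\F(f)+b\int_\Sigma f$ holds for positive smooth functions on connected compact submanifolds of an open set $W\subset M$. Then it holds, on any submanifold $\Sigma$ of $M$, for Lipschitz functions $f\geq0$ with compact support in $(\Sigma\setminus\partial\Sigma)\cap W$. Indeed, approximate $f$ in $W^{1,1}$ by smooth nonnegative functions, and add a small positive constant on a smooth compact domain containing their supports. Then sum over the components of this domain.

Also, in proving Theorems \ref{thm1} and \ref{thm2} we may assume that $f$ vanishes near $\partial\Sigma$. This is because there are smooth cutoffs $\zeta_i\to1$, vanishing near $\partial\Sigma$, with $\limsup\F(\zeta_if)\leq\F(f)$.
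\end{rmk}

For the sharp constant we need the known structure of the ends.

\begin{lem}\label{cone}
Let $M^N$, $N\geq3$, have asymptotically nonnegative sectional curvature. Then $M$ has finitely many ends, represented by the unbounded components of $M\setminus\overline B_{r_0}$ for some $r_0$, and the limits \eqref{avr} exist. Suppose that $\theta_E>0$. Then every sequence $R_i\to\infty$ has a subsequence along which
$$
(E\cup\{o\},\,R_i^{-1}d,\,o,\,R_i^{-N}\mathrm{vol})
$$
converges, in the pointed measured Gromov--Hausdorff sense, to a Euclidean cone $C(Y)$ with its vertex and the measure $\mathcal H^N$. Here $Y$ is a compact $(N-1)$-dimensional Alexandrov space of curvature at least $1$. In particular, \eqref{ncE} holds if and only if $\theta_E>0$.
\end{lem}

\begin{proof}
The number of ends is finite by \cite{Ab}. The limits exist by the convergence of $j(t,v)$ in the proof of Lemma \ref{forward}. By \cite{Ka,MNO}, $(M,R^{-1}d,o)$ converges as $R\to\infty$ to the Euclidean cone over a compact metric space, whose components correspond to the ends of $M$.

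By \eqref{decay}, this cone has curvature at least $0$ locally away from the vertex. If $\theta_E>0$, the part corresponding to $E$ has dimension $N$. The cone and globalization theorems of \cite{BGP} then show that its link $Y$ has curvature at least $1$. The volume convergence theorem of \cite{BGP} gives the convergence of measures away from the vertex, and no mass concentrates at the vertex because $|B_\rho|\leq C\rho^N$. Since every ball in $C(Y)$ has positive measure, \eqref{ncE} follows by compactness. Conversely, \eqref{ncE} clearly implies $\theta_E>0$.
\end{proof}

\begin{lem}\label{annulus}
Let $M$ have asymptotically nonnegative sectional curvature, and let $E$ be an end with $\theta_E>0$. For every $L>1$ and $\varepsilon\in(0,1)$ there is $R_0$ with the following property. If $R\geq R_0$, if $\Sigma\subset E\cap\{R<r<LR\}$ is connected, and if $f>0$, then
$$
\F(f)+\frac\varepsilon R\int_\Sigma f\geq(1-\varepsilon)\,n(\kappa\theta_E)^{\frac1n}\|f\| .
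$$
\end{lem}

\begin{proof}
Let $\Lambda>\max\{L+1,2n/\varepsilon\}$ and $\delta\in(0,1)$ be constants to be fixed. Put $t=\Lambda R$ and normalize $f$ by \eqref{scale}. It suffices to show that
\begin{equation}\label{goal}
\int_\Sigma f^{\frac n{n-1}}\geq(1-\varepsilon)^n\kappa\theta_E .
\end{equation}
Set
$$
\Omega=E\cap\{R\leq r<t-LR\},\qquad Z=\Omega\setminus\Phi_t(A_{\delta R}).
$$
We first claim that
\begin{equation}\label{shadow}
t^{-N}|Z|\leq C(N)(\delta L)^{\frac{N-1}2}+o(1)\quad\text{as }R\to\infty,
\end{equation}
uniformly in $\Sigma$ and $f$.

For integers $0\leq i\leq\Lambda/\delta$, let $\rho_i=(1+i\delta)R$. Choose a point $x_i$ minimizing $2tu+(r+\rho_i)^2$ on $\Sigma$. Let $q\in Z$ with $\rho_i\leq r(q)\leq\rho_i+\delta R$. By Lemma \ref{abp}(i), $q=\Phi_t(x,y)$ for a contact pair, and the geodesic of this pair meets $B_{\delta R}$. Put $a=r(x)+\rho_i$ and $a_i=r(x_i)+\rho_i$. Then $d(x,q)\geq a-2\delta R>0$ and $a\leq La_i$. The minimizing properties of $x$ and of $x_i$ give
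$$
2tu(x_i)+d(x_i,q)^2\geq2tu(x)+a^2-4\delta Ra\geq2tu(x_i)+a_i^2-4\delta LRa_i .
$$
Thus $d(x_i,q)\geq a_i-4\delta LR$, and so
\begin{equation}\label{antipodal}
d(x_i,q)\geq r(x_i)+r(q)-5\delta LR .
\end{equation}
In other words, all points of $Z$ in the $i$-th shell are nearly opposite to the single point $x_i$.

Take any sequence of data $(R,\Sigma,f)$ with $R\to\infty$. Pass to a subsequence as in Lemma \ref{cone} along which the finitely many points $x_i$ converge to points $(s_i,y_i)\in C(Y)$, with $s_i\geq1$. Let $(\rho,z)$ be a limit of points of $Z$ in the $i$-th shell, and let $\vartheta=d_Y(y_i,z)$. Then $1\leq\rho\leq\Lambda$. By \eqref{antipodal} and the law of cosines,
$$
2s_i\rho(1+\cos\vartheta)\leq10\delta L(s_i+\rho).
$$
Hence $1+\cos\vartheta\leq10\delta L$, which gives $\pi-\vartheta\leq C\sqrt{\delta L}$. Triangles in $Y$ have perimeter at most $2\pi$. So for each $i$, the possible points $z$ form a set of diameter at most $2C\sqrt{\delta L}$. Its measure is at most $C(N)(\delta L)^{(N-1)/2}$ by Bishop's inequality. Integrating over the shells and using the convergence of measures, we obtain \eqref{shadow}.

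Next, for a nonzero continuous function $w\geq0$ on $[0,1]$, put
$$
\alpha(w)=\sup_{0\leq a<1}\int_{\{y\in\mathbb R^p:\,a^2+|y|^2<1\}}w\big(\sqrt{a^2+|y|^2}\big)\,dy .
$$
The ratio $\alpha(w)^{-1}\int_{B^N}w(|\xi|)\,d\xi$ can be made larger than any number less than $\kappa$. For $p\geq2$, take $w(s)=s^l$ with $l$ large. Then $\alpha(w)=p|B^p|/(p+l)$, and the integral equals $N|B^N|/(N+l)$. For $p=1$, let $w$ increase to $(1-s^2)^{-1/2}$. Then $\alpha(w)\leq\pi$, and the integral tends to $\pi|B^n|$. Fix $w$ for which the ratio exceeds $(1-\varepsilon)^n\kappa$, and let $\omega$ be its modulus of continuity.

By \eqref{decay}, $\lambda(\delta R)t^2\to0$ as $R\to\infty$. So Lemma \ref{abp}(ii) applies on $A_{\delta R}$, with $\sigma\to1$. For a contact pair with image $q$, the number $|\xi|=d(x,q)/t$ differs from $r(q)/t$ by at most $L/\Lambda$. The area formula and Fubini's theorem give
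$$
\begin{aligned}
\sigma\,\alpha(w)\int_\Sigma f^{\frac n{n-1}}
&\geq t^{-N}\int_{A_{\delta R}}w(|\xi|)\,|\det D\Phi_t|\\
&\geq t^{-N}\Big(\int_\Omega w(r/t)-\omega(L/\Lambda)|\Omega|-|Z|\max w\Big).
\end{aligned}
$$
Here $|\Omega|\leq Ct^N$, with $C$ depending only on $M$. By \eqref{avr},
$$
t^{-N}\int_\Omega w(r/t)\longrightarrow\theta_E\int_{\{1/\Lambda\leq|\xi|\leq1-L/\Lambda\}}w(|\xi|)\,d\xi\quad\text{as }R\to\infty .
$$
Choose first $\Lambda$ large, then $\delta$ small, and then $R_0$ large. In view of \eqref{shadow}, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We may assume that $f$ vanishes near $\partial\Sigma$. Fix a smooth function $\zeta\geq0$ with compact support in $(-1,1)$ such that
$$
\sum_{i\in\mathbb Z}\zeta(s-i)=1,\qquad\sum_{i\in\mathbb Z}|\zeta'(s-i)|\leq4 .
$$
Let $E$ be an end with $\theta_E>0$, and let $\ell>1$. For large $i$ define $\chi_i=\zeta(\ell^{-1}\log r-i)$ on $E$, and $\chi_i=0$ elsewhere. Then $\chi_i$ is supported in $E\cap\{R_i<r<LR_i\}$, where $R_i=e^{\ell(i-1)}$ and $L=e^{2\ell}$.

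Apply Lemma \ref{annulus} with $1/(\ell L)$ in place of $\varepsilon$. By Remark \ref{reduce}, there is $J$, independent of $\Sigma$ and $f$, such that for $i\geq J$,
$$
\Big(1-\frac1\ell\Big)n(\kappa\theta_E)^{\frac1n}\|\chi_if\|
\leq\int_\Sigma\chi_i\sqrt{|D^\Sigma f|^2+f^2|H|^2}
+\int_\Sigma\Big(|D^\Sigma\chi_i|+\frac{\chi_i}{\ell r}\Big)f .
$$
We may take $R_J\geq r_E$. Sum over $i\geq J$. The sum of the $\chi_i$ equals $1$ on $E\cap\{r\geq e^{\ell J}\}$, and the sum of the last brackets is at most $5/(\ell r)$. The triangle inequality and Lemma \ref{hardy} give
$$
\Big(1-\frac1\ell\Big)n(\kappa\theta_E)^{\frac1n}\|f\|_{E\cap\{r\geq e^{\ell J}\}}
\leq\int_{\Sigma\cap E}\sqrt{|D^\Sigma f|^2+f^2|H|^2}+\frac{5C_E}\ell\,\F(f).
$$
Now sum over the finitely many ends with $\theta_E>0$. Since the constants $C_E$ do not depend on $\ell$, the theorem follows by taking $\ell$ large.
\end{proof}

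\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Section 2 applies with $E=M\setminus\overline B_1$. So Lemma \ref{hardy} bounds the second term in \eqref{HMS} when $K$ is a large closed ball.

Let $s=r(z)$ be large, and suppose first that $\Sigma\subset B(z,s/8)$ is connected and $f>0$. Take $t=s/4$ and normalize $f$ by \eqref{scale}. By Lemma \ref{abp}(i), we have $B(z,s/8)\subset\Phi_t(A_{s/2})$. By \eqref{decay}, Lemma \ref{abp}(ii) applies. Together with \eqref{nc}, it gives $\int_\Sigma f^{n/(n-1)}\geq c>0$. Thus
\begin{equation}\label{local}
\|f\|\leq C\Big(\F(f)+\frac1s\int_\Sigma f\Big),
\end{equation}
with $C$ independent of $z$.

Now let $\Sigma$ be arbitrary, with $f$ vanishing near $\partial\Sigma$. Fix a large $\rho\geq2r_E$, and choose a maximal family of disjoint balls $B(z_i,r(z_i)/100)$ with $r(z_i)\geq\rho$. The balls $B(z_i,r(z_i)/16)$ cover $M\setminus B_\rho$. The balls $B(z_i,r(z_i)/8)$ have bounded overlap, by the Bishop--Gromov theorem. Choose Lipschitz cutoffs $\chi_i$, equal to $1$ on the former balls and supported in the latter, with $|\nabla\chi_i|\leq C/r$. Put $K=\overline B_\rho$. By \eqref{local}, Remark \ref{reduce} and Lemma \ref{hardy},
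$$
\|f\|_{M\setminus K}\leq\sum_i\|\chi_if\|\leq C\Big(\F(f)+\int_{\Sigma\setminus B_{r_E}}\frac fr\Big)\leq C\,\F(f).
$$
This proves \eqref{HMS}.

Suppose finally that $M$ carries no nonzero stationary $n$-varifold with compact support. Let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $K$, with compact support $K'$. By \eqref{HMS},
\begin{equation}\label{cut}
\F(\chi f)\leq\F(f)+C\int_{\Sigma\cap K'\setminus K}f\leq C\,\F(f).
\end{equation}
As in \cite{Wh2}, there is a constant $C$ with $\int_\Sigma f_0\leq C\F(f_0)$ for all $\Sigma$ and all $f_0\geq0$ supported in $K'$. Otherwise there would be weighted submanifolds in $K'$ of mass $1$ whose first variation, which is bounded by $\F(f_0)$, tends to zero. A subsequence would converge to a stationary $n$-varifold of mass $1$ in $K'$, a contradiction.

Embed a neighborhood of $K'$ isometrically in a Euclidean space. The Euclidean case of \eqref{MS} gives $\|f_0\|\leq C(\F(f_0)+\int_\Sigma f_0)$. Taking $f_0=\chi f$ and using \eqref{cut}, we get
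\begin{equation}\label{core}
\|f\|_K+\int_{\Sigma\cap K}f\leq C\,\F(f).
\end{equation}
Adding this to \eqref{HMS} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The first assertion follows from Lemma \ref{cone} and Theorem \ref{thm2} with $f=1$. For the second, put $S=n|B^n|^{1/n}\theta^{1/n}$. We may assume that $\varepsilon<1$ and $|\partial\Sigma|\leq S|\Sigma|^{(n-1)/n}$. Take $K$ from Theorem \ref{thm1} with $\varepsilon/2$, and enlarge it so that the ends cover $M\setminus K$. Theorem \ref{thm2} gives $|\Sigma\cap K|\leq C_K|\partial\Sigma|$. Hence
$$
|\partial\Sigma|\geq\Big(1-\frac\varepsilon2\Big)S\,|\Sigma\setminus K|^{\frac{n-1}n},
\qquad
|\Sigma\setminus K|\geq|\Sigma|-C_KS|\Sigma|^{\frac{n-1}n},
$$
and the assertion follows when $|\Sigma|$ is large.
\end{proof}

\section{The case of hypersurfaces}

In this section $N=n+1$. We use the following theorem of White \cite{Wh2}, which rests on his regularity theory for mean convex flows \cite{Wh1}.

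\begin{lem}\label{white}
Let $\Omega^{n+1}$ be a compact connected Riemannian manifold with nonempty, smooth, strictly mean convex boundary. If $\Omega$ contains a nonzero stationary $n$-varifold, then its interior contains a closed minimal hypersurface.
\end{lem}

We also need \eqref{MS} on hypersurfaces with small singular sets. Suppose that $\Sigma$ is smooth outside a closed set of $\mathcal H^{n-1}$-measure zero, that $H$ is bounded, and that locally $|\Sigma\cap B(x,\rho)|\leq C\rho^n$. Cover a compact part of the singular set by finitely many balls with $\sum\rho_i^{n-1}$ small. This produces cutoffs $\zeta_j\to1$, vanishing near that part, with $\int_\Sigma|D^\Sigma\zeta_j|\to0$. So if \eqref{MS} holds in $M$, it also holds for compactly supported Lipschitz functions $f\geq0$ on such a $\Sigma$.

\begin{lem}\label{necessary}
Suppose that \eqref{MS} holds for the hypersurfaces of $M$ with constant $C_0$, and that $\mathrm{Ric}\geq-n$ on $B(x,10)$. Then $|B(x,10)|\geq c(n,C_0)>0$.
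\end{lem}

\begin{proof}
Put $W=B(x,10)$ and choose $x'$ with $d(x,x')=3$. By the coarea formula and the Bishop--Gromov theorem, there are balls $D$ and $D'$ centered at $x$ and $x'$, with radii in $(1/2,1)$, such that
$$
\mathrm{Per}(D)<a|D|,\qquad\mathrm{Per}(D')<a|D'|,
$$
where $a=a(n)$. Let $\mu$ be a smooth function with $|\mu|\leq a$, equal to $a$ on $B(x,1)$ and to $-a$ on $B(x',1)$. Let $\Omega\subset W$ minimize
$$
\mathrm{Per}(\Omega;W)-\int_\Omega\mu ,
$$
and let $\Sigma\subset W$ be the support of its perimeter measure. Comparison with the empty set gives $|\Sigma|\leq a|W|$. By the regularity theory for almost minimizers of perimeter (see \cite{Ma,Mo}), $\Sigma$ is smooth with $|H|\leq a$ outside a closed set of dimension at most $n-7$, and it has locally bounded area ratios.

There is a point $z\in\Sigma\cap B(x,5)$. Otherwise $\Omega\cap B(x,5)$ would have zero or full measure in $B(x,5)$. In the first case adding $D$ would decrease the functional, and in the second case removing $D'$ would do so.

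Let $A(\rho)=|\Sigma\cap B(z,\rho)|$, a positive nondecreasing function. Applying \eqref{MS} to cutoffs of $d(z,\cdot)$, we get
$$
A^{\frac{n-1}n}\leq C_0(A'+aA)\quad\text{for almost every }\rho\in(0,1).
$$
If $A(1)\leq(2C_0a)^{-n}$, then $A^{(n-1)/n}\leq2C_0A'$ almost everywhere, and integration gives $A(1)\geq(2nC_0)^{-n}$. In either case $a|W|\geq A(1)\geq c(n,C_0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Assume (a). On a closed minimal hypersurface, the area ratios are bounded by the monotonicity formula. So we could take $f=1$ in \eqref{MS}, which is impossible. Next let $r(x)$ be large, and rescale the metric so that $B(x,r(x)/8)$ has radius $10$. Inequality \eqref{MS} is scale invariant, and by \eqref{decay} the rescaled Ricci curvature is at least $-n$ on this ball. Lemma \ref{necessary} then gives \eqref{nc}. This proves (b).

Assume (b). By Theorem \ref{thm2}, it suffices to exclude a nonzero stationary $n$-varifold $V$ with compact support. Suppose that $V$ exists. Apply Lemma \ref{convex} with $E=M\setminus\overline B_1$, and choose $\rho>r_1$ such that $B_\rho$ contains the support of $V$. Take $T$ with $cT>2C\rho$, and let $\tau\in(C\rho,2C\rho)$ be a regular value of the corresponding function $\varphi$. By \eqref{phi}, the set
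$$
\overline B_\rho\cup\{x:r_1<r(x)<T,\ \varphi(x)\leq\tau\}
$$
is a compact domain with smooth boundary $\{\varphi=\tau\}$. The mean curvature of this boundary, computed with the outward normal, is
$$
|\nabla\varphi|^{-1}\tr_{(\nabla\varphi)^\perp}\nabla^2\varphi>0 .
$$
Lemma \ref{white}, applied to the component containing $B_\rho$, yields a closed minimal hypersurface. This contradicts (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abresch, Lower curvature bounds, Toponogov's theorem, and bounded topology, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 651--670.

\bibitem{Al} W. K. Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem{Br1} S. Brendle, The isoperimetric inequality for a minimal submanifold in Euclidean space, \emph{J. Amer. Math. Soc.} 34 (2021), 595--603.

\bibitem{Br2} S. Brendle, Sobolev inequalities in manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 76 (2023), 2192--2218.

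\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, A. D. Alexandrov spaces with curvature bounded below, \emph{Russian Math. Surveys} 47 (1992), no. 2, 1--58.

\bibitem{Ca} X. Cabr\'e, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions, \emph{Discrete Contin. Dyn. Syst.} 20 (2008), 425--457.

\bibitem{CG} J. Cheeger and D. Gromoll, On the structure of complete manifolds of nonnegative curvature, \emph{Ann. of Math.} 96 (1972), 413--443.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb, \emph{Invent. Math.} 146 (2001), 219--257.

\bibitem{De} Q. Deng, An $L^2$ Michael--Simon inequality in manifolds with nonnegative Ricci curvature, arXiv:2612.02235.

\bibitem{DLL} Y. Dong, H. Lin and L. Lu, Sobolev inequalities in manifolds with asymptotically nonnegative curvature, arXiv:2203.14624.

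\bibitem{HX} Han and Xu, Optimal transport and the ABP method in higher codimension, arXiv:2608.27248.

\bibitem{HS} D. Hoffman and J. Spruck, Sobolev and isoperimetric inequalities for Riemannian submanifolds, \emph{Comm. Pure Appl. Math.} 27 (1974), 715--727.

\bibitem{IPRV} D. Impera, S. Pigola, M. Rimoldi and G. Veronelli, Isoperimetric and Michael--Simon inequalities on manifolds with asymptotically nonnegative curvature, arXiv:2503.08279.

\bibitem{IRV} D. Impera, M. Rimoldi and G. Veronelli, Sobolev and Michael--Simon inequalities via the ABP method beyond Euclidean volume growth, arXiv:2606.17697.

\bibitem{Ka} A. Kasue, A compactification of a manifold with asymptotically nonnegative curvature, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 593--622.

\bibitem{KLR} K.-K. Kwong, J. Lee and F. Ricci, Jacobian estimates and geometric inequalities under intermediate Ricci curvature, arXiv:2609.13690.

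\bibitem{LWZ} Y. Li, Y. Wu and J. Zhou, The sharp isoperimetric inequality for minimal surfaces in arbitrary codimension, arXiv:2612.22244.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MNO} Y. Mashiko, K. Nagano and K. Otsuka, The asymptotic cones of manifolds of roughly non-negative radial curvature, \emph{J. Math. Soc. Japan} 57 (2005), 55--68.

\bibitem{MS} J. H. Michael and L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, \emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.

\bibitem{Mo} F. Morgan, Regularity of isoperimetric hypersurfaces in Riemannian manifolds, \emph{Trans. Amer. Math. Soc.} 355 (2003), 5041--5052.

\bibitem{Pe} G. Perelman, Elements of Morse theory on Aleksandrov spaces, \emph{St. Petersburg Math. J.} 5 (1994), 205--213.

\bibitem{Wh1} B. White, The size of the singular set in mean curvature flow of mean-convex sets, \emph{J. Amer. Math. Soc.} 13 (2000), 665--695.

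\bibitem{Wh2} B. White, Which ambient spaces admit isoperimetric inequalities for submanifolds?, \emph{J. Differential Geom.} 83 (2009), 213--228.

\end{thebibliography}
\end{document}
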